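\documentclass[aps,prl,reprint]{revtex4-2}

\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb}

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\nrm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
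\newcommand{\smin}{s_{\min}}

\begin{document}

\title{Weak-Memory Dynamics without a Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Linear discrete-time dynamics with exponentially decaying memory are known to reduce to a first-order recurrence on the same state space if every observable mode outlives the memory by a finite margin.
We remove this requirement.
The reduction exists, with an explicit and exponentially decaying error bound, whenever the pseudospectrum of the free generator covers a sufficiently small area of an annulus.
The admissible area shrinks with the dimension $N$ only as $1/\ln N$, which is optimal.
For time-reversal symmetric dynamics, the free generator can be arbitrary: if the memory has strength $M$ and decay factor $k$, the error can be made to decay as $\sigma^n$ for any $\sigma>k+\sqrt{M}$, and this threshold is sharp.
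We also determine the best achievable decay in the absence of this symmetry, and apply our results to a driven ring and a quantum collisional model.
\end{abstract}

\maketitle

Coarse-grained descriptions rarely contain slow variables only.
The density of particles hopping on a lattice, for instance, relaxes slowly at long wavelengths and within a few steps at short ones.
Likewise, the mesostates of a biomolecule can have widely different lifetimes.
The relaxation time of the hidden degrees of freedom then lies inside the range of observable time scales, and no gap separates fast from slow motion.

In discrete time, hidden degrees of freedom lead to evolution equations of the form
\begin{equation}\label{eq:eom}
X_{n+1}=\sV X_n+\sum\nolimits_{m=1}^n\sK_mX_{n-m}
\end{equation}
for the observable state $X_n\in\bC^N$.
We call $\sV$ the free generator and assume that the memory kernel obeys
\begin{equation}\label{eq:kernel}
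\nrm{\sK_n}\leq Mk^{n-1}
\end{equation}
in the spectral norm, with $M>0$ and $0\leq k<1$.
One would like to replace Eq.~\eqref{eq:eom} by the recurrence $Y_{n+1}=\sG Y_n$ with $Y_0=\sD X_0$, where the effective generator $\sG$ and the slippage matrix $\sD$ act on the same space $\bC^N$.
We say that $(\sG,\sD)$ is a \emph{reduction of rate} $\sigma$ if $\abs{X_n-Y_n}=O(\sigma^n)$ for every $X_0$.
A smaller $\sigma$ thus means a more accurate reduction.

Asymptotic descriptions of this kind have a long history in the theory of Volterra equations~\cite{Ryabov,Philos}.
Brandner developed a quantitative theory in continuous time~\cite{BrandnerPRL,BrandnerPRE}, and Meyer and Brandner established its counterpart for Eq.~\eqref{eq:eom}~\cite{MB}.
Their theorem, which is to our knowledge the best available result on this problem, requires
\begin{equation}\label{eq:MB}
\nrm{\sV^{-1}}\leq 1/v,\qquad v>k+2\sqrt{M}.
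\end{equation}
If $\zeta<\eta$ denote the roots of $(z-k)(v-z)=M$ and $\zeta<1$, it provides a unique non-singular reduction of rate $\zeta$, for which $\nrm{\sG^{-1}}\leq1/\eta$.
Condition~\eqref{eq:MB} places every mode of $\sV$ on the slow side of a gap.
A single fast observable mode violates it, however small $M$ may be.

Here, we show that no gap is needed.
The modes of Eq.~\eqref{eq:eom} correspond to the zeros of $\det\Delta(z)$, where
\begin{equation}\label{eq:Delta}
\Delta(z)=z-\sV-\hat\sK(z),\qquad \hat\sK(z)=\sum\nolimits_{n=1}^\infty\sK_nz^{-n}.
\end{equation}
A reduction of rate $\sigma$ has to reproduce all modes with $\abs{z}>\sigma$.
Without a gap, there may be more than $N$ of them, and their amplitude vectors may be linearly dependent.
Moreover, modes on opposite sides of the circle $\abs{z}=\sigma$ may nearly cancel, so that a sharp truncation is uncontrolled.
Our approach rests on the observation that these obstacles disappear if the region where $\Delta(z)$ can be nearly singular is thin.
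Estimates that hold outside this region then extend across it, and the modes close to the cut can serve as a buffer whose amplitudes are adjusted to keep the error small.

To state our main result, we choose radii $k<\rho<\sigma$ and a margin $\delta>0$, and set $\mu=M/(\rho-k)$ and $q=M/(\rho-k)^2$.
Let $\mA$ be the area of
\begin{equation}\label{eq:Omega}
\Omega=\bigl\{z:\rho<\abs{z}<\sigma,\ \smin(z-\sV)<\mu+\delta\bigr\},
\end{equation}
where $\smin$ is the smallest singular value.
This set is the part of a pseudospectrum of $\sV$~\cite{Trefethen} that lies in the annulus between the two radii.
If
\begin{align}
\label{eq:area}
\mA&\leq\frac{(\sigma-\rho)^2}{512\,\Lambda},\qquad\text{where}\\
\label{eq:Lambda}
\Lambda&=\ln N+3+\frac{\mu^3}{\delta^3}+\ln\ln\Bigl[3+\frac{(1+q)(\sigma-\rho)}{\delta}\Bigr],
\end{align}
then there is a reduction such that, for all $X_0$ and $n\geq0$,
\begin{equation}\label{eq:err}
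\abs{X_n-Y_n}\leq 4(1+q)(\sigma/\delta)^2\,\abs{X_0}\,\sigma^n.
\end{equation}
On an invariant subspace containing all $Y_n$, its generator solves the equation $\sG=\sV+\sum_{n\geq1}\sK_n\sG^{-n}$ of Ref.~\cite{MB}.

Complete proofs are given in the Supplemental Material below.
Three comments clarify the scope of this theorem.
First, it covers the whole regime~\eqref{eq:MB}, where $\Omega$ can be made empty for every $\sigma\in(\zeta,\eta)$.
Our reduction then coincides with that of Meyer and Brandner, and their sharper error bound applies to it.
In general, however, $\sV$ may be singular, and its eigenvalues may run through the entire annulus.
Second, modes that are faster than $\sigma$ can be altered without changing the rate, so uniqueness can only concern the slower ones.
This part of the reduction is always unique.
Third, we have not optimized the constant $512$, but the term $\ln N$ cannot be replaced by any function that grows more slowly.

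A symmetry allows us to drop all conditions on $\sV$ and to obtain a sharp threshold.
Suppose that $\sV$ and all $\sK_n$ are Hermitian.
After weighting states with their equilibrium probabilities, this is the case for the transition probabilities between mesostates of any stationary process that is invariant under time reversal.
For every $\sigma>k+\sqrt{M}$, we then find a reduction with real spectrum and
\begin{equation}\label{eq:errsym}
\abs{X_n-Y_n}\leq\frac{\abs{X_0}\,\sigma^n}{1-M/(\sigma-k)^2}.
\end{equation}
The same bound holds if $\sV$ and the $\sK_n$ are commuting normal matrices, as for translation-invariant hopping on a lattice.
In both cases, an exponentially accurate reduction exists as soon as $M<(1-k)^2$.
For comparison, when $v\leq1$, Eq.~\eqref{eq:MB} admits at most a quarter of this memory strength, and none if $v\leq k$.

How accurate can a reduction be in general?
Let $\sigma_*$ be the infimum of all rates $\sigma>k$ at which a given model has a reduction, and let $\bar\sigma$ be the supremum of $\sigma_*$ over a class of models with fixed $N$, $M$ and $k$.
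With $\ell=\lceil\log_2(N+1)\rceil$, we obtain
\begin{gather}
\label{eq:rateA}
\bar\sigma-k=\sqrt{M},\\
\label{eq:rateB}
\tfrac15\sqrt{M\ln N}\leq\bar\sigma-k\leq\sqrt{8\ell M},\\
\label{eq:rateC}
\tfrac{1-k}{2}M^{1/(N+1)}\leq\bar\sigma-k\leq10M^{1/(N+1)}.
\end{gather}
The first line refers to Hermitian $\sV$ and $\sK_n$, and the second to Hermitian $\sV$ with an arbitrary kernel.
The third refers to all models with $\nrm{\sV}\leq1$ and assumes $k+10M^{1/(N+1)}\leq1$.
Hence, for any such $\sV$, the achievable rate approaches the decay factor of the memory as $M\to0$.
The lower bound in Eq.~\eqref{eq:rateC} also shows that some structural condition, such as Eq.~\eqref{eq:area}, is indispensable unless $M$ is exponentially small in $N$.

We first apply these results to a particle on a driven ring of $N$ sites, with
\begin{equation}\label{eq:ring}
\sV=\tfrac12+p\,\sS+(\tfrac12-p)\,\sS^{-1},\qquad 0\leq p\leq\tfrac12,
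\end{equation}
where $\sS$ is the cyclic shift.
The kernel is subject only to Eq.~\eqref{eq:kernel} and may, for example, describe disordered internal states of the sites.
For even $N$, the matrix $\sV$ is singular, and Eq.~\eqref{eq:MB} never holds.
Placing a gap between neighboring eigenvalues instead would require $M=O(1/N)$.
The spectrum of $\sV$, however, lies on a curve, so $\mA$ is of order $M$ for all $N$.
For any fixed $\sigma\in(k,1)$, our theorem therefore gives a reduction whenever $M\leq c/\ln 2N$, where $c>0$ depends only on $k$ and $\sigma$.

Our second example is the qubit collisional model with fully mixed ancillas studied in Ref.~\cite{MB}; see also Ref.~\cite{Ciccarello}.
Its parameters are the system-ancilla and ancilla-ancilla swap probabilities $u$ and $k$, which give $v=(1-u)(1-k)$ and $M=k(1-k)$.
Condition~\eqref{eq:MB} requires $k<(2-\sqrt2)/4\approx0.146$, and this range shrinks to zero as $u\to1$.
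Since the kernel is Hermitian, Eq.~\eqref{eq:errsym} yields an exponentially accurate reduction for all $u$ and all $k<1/2$.
For each such $k$ and sufficiently small $u$, this reduction is also unique and non-singular.

Several ingredients of our proofs have precedents.
Pseudospectra were used to localize and count nonlinear eigenvalues by Bindel and Hood~\cite{Bindel}.
Our estimate across thin sets adapts an averaging argument of Domar~\cite{Domar} and resembles the semiclassical maximum principle of Tang and Zworski~\cite{Tang}.
The independence of eigenvectors of monotone Hermitian matrix functions on an interval belongs to the theory of Virozub and Matsaev~\cite{Virozub,Langer}.
Equation~\eqref{eq:rateB} builds on Kahan's work on nearly Hermitian matrices~\cite{Kahan}.
What we add are the area criterion, the gap-free error bounds, and the optimal rates.
These results complement those of Agerskov and Nathan~\cite{Agerskov} for Gaussian baths, who bound the residual of a time-dependent master equation by a constant that is exponentially small at weak coupling.

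Our construction starts from the slow zeros of $\det\Delta$, and we do not claim that the fixed-point iteration of Ref.~\cite{MB} converges outside the regime~\eqref{eq:MB}.
Finding an equally simple algorithm for gapless models remains an open problem.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\large\bf Weak-Memory Dynamics without a Spectral Gap: Supplemental Material}
\end{center}

\section{Master Theorem}

We assume the bound~\eqref{eq:kernel} throughout and define the propagator of Eq.~\eqref{eq:eom} by $X_n=\sZ_nX_0$.
The purpose of this section is to prove the following statement.

\medskip\noindent
\textbf{Theorem 1.}
\emph{Let $k<\rho<\sigma$ and $\delta>0$, and set $\mu=M/(\rho-k)$ and $q=M/(\rho-k)^2$.
Suppose that the area $\mA$ of the set $\Omega$ in Eq.~\eqref{eq:Omega} satisfies $\mA\leq(\sigma-\rho)^2/(512\Lambda)$, with $\Lambda$ given by Eq.~\eqref{eq:Lambda}.}

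\noindent\textbf{(i)}
\emph{There are $\sG,\sD\in\bC^{N\times N}$ such that, for all $n\geq0$,}
\begin{equation}\label{eq:s:err}
\nrm{\sZ_n-\sG^n\sD}\leq4(1+q)(\sigma/\delta)^2\sigma^n.
\end{equation}
\textbf{(ii)}
\emph{The range of $\sD$ lies in a $\sG$-invariant subspace $E$.
The restriction $\sG_E$ of $\sG$ to $E$ has only eigenvalues of modulus larger than $\rho$, and}
\begin{equation}\label{eq:s:fpe}
\sG X=\sV X+\sum_{n=1}^\infty\sK_n\sG_E^{-n}X\qquad\text{for all }X\in E.
\end{equation}
\textbf{(iii)}
\emph{Let $\Pi$ be the spectral projector of $\sG$ for the eigenvalues of modulus larger than $\sigma$.
The sequence $\sG^n\Pi\sD$ is the same for all reductions of rate $\sigma$.
If $\Pi\sD$ is non-singular, there is only one such reduction, and $\sG^{-n}\sZ_n\to\sD$.}

\medskip
We first show that an effective generator exists if slow solutions are determined by their present value.
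We then derive an estimate that carries bounds across $\Omega$.
This estimate is used three times: to construct $\sG$, to construct $\sD$, and to bound the error.
Uniqueness is treated last.

\subsection{Slow Modes}

The matrix $\Delta(z)$ of Eq.~\eqref{eq:Delta} is analytic for $\abs{z}>k$, and $\Delta(z)/z\to1$ at infinity.
Its inverse $\sF(z)$ is therefore meromorphic, with finitely many poles in $\abs{z}\geq r$ for each $r>k$.
Equation~\eqref{eq:eom} is equivalent to
\begin{equation}
\sF(z)=\sum_{n=0}^\infty\sZ_nz^{-n-1}
\end{equation}
for large $\abs{z}$.
We write $f[z,w]=(f(z)-f(w))/(z-w)$ for divided differences, so that
\begin{equation}\label{eq:s:dd}
\Delta[z,w]=1+\sum_{i,j=1}^\infty\sK_{i+j-1}z^{-i}w^{-j}.
\end{equation}
For $\abs{z},\abs{w}\geq r>k$, Eq.~\eqref{eq:kernel} gives
\begin{equation}\label{eq:s:basic}
\nrm{\hat\sK(z)}\leq\frac{M}{r-k},\qquad\nrm{\Delta[z,w]-1}\leq\frac{M}{(r-k)^2}.
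\end{equation}

For $r>k$, let $\mS(r)$ be the space of rational functions $x(z)$ with values in $\bC^N$ that vanish at infinity, have poles only in $\abs{z}>r$, and for which $\Delta x$ is analytic in $\abs{z}>k$.
This space is finite dimensional, because the positions and orders of the poles of $x=\sF\,(\Delta x)$ are restricted by those of $\sF$.
If $\sQ$ is the principal part of $\sF$ at a pole in $\abs{z}>r$, then $\Delta\sQ=1-\Delta(\sF-\sQ)$ is analytic at this pole.
Hence, the columns of $\sQ$ belong to $\mS(r)$.
We define linear maps $\Phi:\mS(r)\to\bC^N$ and $J:\mS(r)\to\mS(r)$ by
\begin{equation}
\Phi x=\lim_{z\to\infty}zx(z)=\lim_{z\to\infty}\Delta(z)x(z),\qquad (Jx)(z)=zx(z)-\Phi x.
\end{equation}
They return the initial value of a slow solution and advance it by one step, since $x(z)=\sum_{n\geq0}(\Phi J^nx)z^{-n-1}$ for large $\abs{z}$.

\medskip\noindent
\textbf{Lemma 1.}
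\emph{If $\Phi$ is injective on $\mS(r)$, there is a matrix $\sG$ such that $x(z)=(z-\sG)^{-1}\Phi x$ for all $x\in\mS(r)$.
The space $E=\Phi\mS(r)$ is $\sG$-invariant, all eigenvalues of $\sG_E$ exceed $r$ in modulus, and Eq.~\eqref{eq:s:fpe} holds.
Moreover, $\sigma_*\leq r$.}

\medskip\noindent
\emph{Proof.}
Set $\sG=\Phi J\Phi^{-1}$ on $E$ and $\sG=0$ on its orthogonal complement.
Then $\Phi J^nx=\sG^n\Phi x$, which proves the first claim.
An eigenvector $X\in E$ with eigenvalue $\lambda$ corresponds to $X/(z-\lambda)\in\mS(r)$, so $\abs{\lambda}>r$.
For any $X\in E$, the residues of $\Delta(z)(z-\sG)^{-1}X$ at the eigenvalues of $\sG_E$ vanish.
Their sum is $\sG X-\sV X-\sum_n\sK_n\sG_E^{-n}X$, which gives Eq.~\eqref{eq:s:fpe}.
Finally, the sum of all principal parts of $\sF$ in $\abs{z}>r$ has columns in $\mS(r)$ and thus equals $(z-\sG)^{-1}\sD$ for some $\sD$.
Since $\sF-(z-\sG)^{-1}\sD$ is analytic in $\abs{z}>r$, its coefficients $\sZ_n-\sG^n\sD$ are $O(s^n)$ for every $s>r$. \hfill$\square$

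\subsection{Propagation of Bounds}

We now adopt the assumptions of Theorem~1 and set
\begin{equation}
t=(\sigma-\rho)/8,\qquad r_j=\rho+jt,\qquad\text{so that}\qquad\mA\leq\frac{t^2}{8\Lambda}.
\end{equation}
At points of the annulus $\rho<\abs{z}<\sigma$ outside $\Omega$, we have $\smin(\Delta(z))\geq\smin(z-\sV)-\mu\geq\delta$, and hence $\nrm{\sF(z)}\leq1/\delta$.
The next lemma extends this bound into $\Omega$ for functions that are dominated by $\sF$ but have no poles.

\medskip\noindent
\textbf{Lemma 2.}
\emph{Let $r_1\leq\abs{z_0}\leq r_7$, and let $g$ be analytic on the disk $U=\{z:\abs{z-z_0}<t\}$ with values in a Banach space.
If $\nrm{g(z)}\leq c\nrm{\sF(z)}$ on $U$ away from the poles of $\sF$, then $\nrm{g(z_0)}\leq2c/\delta$.}

\medskip\noindent
\emph{Proof.}
We may take $c=1$.
The function $u=\max\{0,\ln(\delta\nrm{g})\}$ is continuous and subharmonic on $U$~\cite{Ransford}, and it vanishes outside $\Omega$.
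Let
\begin{equation}
n=\lfloor\Lambda\rfloor\geq3,\qquad b=3+(1+q)(\sigma-\rho)/\delta.
\end{equation}

We begin with a rough bound at any point $z$ with $\abs{z-z_0}\leq t/2$.
Since $\mA\leq t^2/24<\pi(t/6)^2$, there is a $z_1\notin\Omega$ with $\abs{z_1-z}<t/6$.
The disk $U_1$ of radius $t/3$ around $z_1$ lies in $U$ and contains the disk of radius $t/6$ around $z$.
On $U_1$, the matrix
\begin{equation}
\sB(w)=\Delta(w)\sF(z_1)=1+(w-z_1)\Delta[w,z_1]\sF(z_1)
\end{equation}
satisfies $\nrm{\sB}\leq b$ by Eq.~\eqref{eq:s:basic}.
From $\sF(w)=\sF(z_1)\sB(w)^{-1}$, we obtain $\delta\nrm{\sF}\leq\nrm{\sB^{-1}}\leq b^N/\abs{\det\sB}$.
The last expression is at least $1$, so
\begin{equation}
u\leq N\ln b-\ln\abs{\det\sB}\qquad\text{on }U_1.
\end{equation}
The mean of $\ln\abs{\det\sB}$ over $U_1$ is at least $\ln\abs{\det\sB(z_1)}=0$.
Thus, the mean of $u$ over $U_1$ is at most $N\ln b$.
Because $u\geq0$ and the smaller disk has a quarter of the area of $U_1$, the mean-value inequality at $z$ yields
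\begin{equation}\label{eq:s:rough}
u(z)\leq4N\ln b\qquad\text{for }\abs{z-z_0}\leq t/2.
\end{equation}

We improve this bound by repeated averaging, following the idea of Ref.~\cite{Domar}.
Let $h=t/(2n)$, and let $m_j$ be the maximum of $u$ on the circle $\abs{z-z_0}=jh$.
For $j=0,\dots,n-1$, let $\mA_j$ be the area of the part of $\Omega$ in the ring $(j-1)h<\abs{z-z_0}<(j+1)h$.
This ring contains every open disk of radius $h$ centered on the $j$th circle, and $u\leq m_{j+1}$ on it by the maximum principle.
Since $u$ vanishes outside $\Omega$, the mean-value inequality gives $m_j\leq\mA_jm_{j+1}/(\pi h^2)$.
No point lies in more than two rings, so $\sum_j\mA_j\leq2\mA$.
The inequality of arithmetic and geometric means and Eq.~\eqref{eq:s:rough} now imply
\begin{equation}
u(z_0)=m_0\leq\Bigl(\frac{2\mA}{n\pi h^2}\Bigr)^nm_n
=\Bigl(\frac{8n\mA}{\pi t^2}\Bigr)^nm_n\leq\frac{4N\ln b}{\pi^n}.
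\end{equation}
As $\pi^n\geq e^{\Lambda-1}\geq e^2N\ln b$, we conclude that $u(z_0)\leq4/e^2<\ln2$. \hfill$\square$

\subsection{Effective Generator}

We show that $\Phi$ is injective on $\mS(r_4)$.
For a Laurent series $x=\sum_jc_jz^j$ converging on the circle $\abs{z}=s$, we use the Hilbert norm
\begin{equation}\label{eq:s:norm}
\nrm{x}_s^2=\frac{1}{2\pi}\oint_{\abs{z}=s}\abs{x(z)}^2\abs{dz}=\sum_j\abs{c_j}^2s^{2j+1}.
\end{equation}
Suppose that $x\in\mS(r_4)$ and $\Phi x=0$.
For $\abs{z}\leq r_4$, the expansions of $x$ and $(z-\sV)x$ contain only non-negative powers of $z$.
In particular, $\nrm{x}_s$ is non-decreasing in $s$.
The function $f=\Delta x$ is analytic in $\abs{z}>k$ and vanishes at infinity, so it contains only negative powers.
The two terms in $(z-\sV)x-f=\hat\sK x$ are therefore orthogonal, and
\begin{equation}\label{eq:s:pyth}
\nrm{(z-\sV)x}_s^2+\nrm{f}_s^2\leq\mu^2\nrm{x}_s^2\qquad\text{for }\rho\leq s\leq r_4.
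\end{equation}

By averaging over radii, we can choose $s\in(r_2,r_3)$ such that the circle $\abs{z}=s$ meets $\Omega$ in a set of length at most $\mA/t$.
For $\abs{z}\geq r_1$, the Cauchy-Schwarz inequality and Eq.~\eqref{eq:s:pyth} give
\begin{equation}
\abs{f(z)}^2\leq\frac{\rho\,\nrm{f}_\rho^2}{\abs{z}^2-\rho^2}\leq\frac{\mu^2\nrm{x}_\rho^2}{2t}\leq\frac{\mu^2\nrm{x}_s^2}{2t}.
\end{equation}
Since $x=\sF f$ is analytic in $r_1<\abs{z}<r_4$, Lemma~2 shows that $\abs{x(z)}^2\leq2y^2\nrm{x}_s^2/t$ on the chosen circle, where $y=\mu/\delta$.
We use this bound on the part of the circle inside $\Omega$.
On the remaining part, we use $\abs{x}\leq\abs{(z-\sV)x}/(\mu+\delta)$ and Eq.~\eqref{eq:s:pyth}.
Adding both contributions yields
\begin{equation}
\nrm{x}_s^2\leq\Bigl[\frac{y^2\mA}{\pi t^2}+\frac{y^2}{(1+y)^2}\Bigr]\nrm{x}_s^2
\leq\Bigl[\frac{y^2}{8\pi\Lambda}+\frac{y}{1+y}\Bigr]\nrm{x}_s^2.
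\end{equation}
The last bracket is smaller than $1$, because $y^2(1+y)\leq2(1+y^3)<8\pi\Lambda$.
Hence, $x=0$.
Lemma~1 with $r=r_4$ now provides a generator $\sG$ and a subspace $E$ with the properties stated in part (ii).

\subsection{Slippage Matrix}

We use the ring $r_4<\abs{z}<r_6$ as a buffer and write
\begin{equation}
\sF=\sF_0+\sW+\sP.
\end{equation}
Here, $\sW$ and $\sP$ are the sums of the principal parts of $\sF$ in the buffer and in $\abs{z}\geq r_6$, respectively.
The remainder $\sF_0$ is analytic in $\abs{z}>r_4$ and vanishes at infinity.
We have no bound on $\sF_0$ itself, but we can bound it up to modes in the buffer.

Let $\mB$ be the Banach space of bounded analytic $N\times N$ matrix functions on $\abs{z}>\rho$ with the supremum norm.
Let $\mM$ consist of all products $\Delta\sW'$, where $\sW'$ has columns in $\mS(r_4)$ and poles only in the buffer.
This is a finite-dimensional subspace of $\mB$.
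For $\lambda$ in the buffer, define
\begin{equation}\label{eq:s:g}
g_\lambda(z)=\frac{\Delta(z)\bigl(\sF_0(\lambda)+\sP(\lambda)+\sW(z)\bigr)-1}{z-\lambda}.
\end{equation}
The numerator is jointly analytic in $\lambda$ and in $z$ for $\abs{z}>k$.
It vanishes at $z=\lambda$ and grows at most linearly in $z$.
Thus, $g_\lambda(z)$ is jointly analytic, including at $z=\infty$, and $\lambda\mapsto g_\lambda$ is an analytic map from the buffer into $\mB$.

If $\lambda$ is not a pole of $\sF$, we can rewrite Eq.~\eqref{eq:s:g} as
\begin{equation}
g_\lambda(z)=\Delta[z,\lambda]\,\sF(\lambda)+\Delta(z)\,\sW[z,\lambda].
\end{equation}
This identity shows that the last term is analytic in $\abs{z}>k$.
As a function of $z$, the factor $\sW[z,\lambda]$ is rational, vanishes at infinity, and has poles only in the buffer.
The last term therefore belongs to $\mM$.
By Eq.~\eqref{eq:s:basic}, the norm of $g_\lambda$ in the quotient space $\mB/\mM$ is then at most $(1+q)\nrm{\sF(\lambda)}$.
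Applying Lemma~2 in this space gives
\begin{equation}
\operatorname{dist}(g_\lambda,\mM)\leq2(1+q)/\delta\qquad\text{for }\abs{\lambda}=r_5.
\end{equation}

We now integrate over this circle.
For $\abs{z}>r_5$, all terms in Eq.~\eqref{eq:s:g} except the one containing $\sF_0$ are analytic in the disk $\abs{\lambda}\leq r_5$.
Cauchy's formula for the exterior of this disk thus yields
\begin{equation}
\frac{1}{2\pi\mathrm{i}}\oint_{\abs{\lambda}=r_5}g_\lambda(z)\,d\lambda=\Delta(z)\sF_0(z).
\end{equation}
This identity extends analytically to $\abs{z}>\rho$, so $\operatorname{dist}(\Delta\sF_0,\mM)\leq2(1+q)r_5/\delta$.
Consequently, there is a $\Delta\sW'\in\mM$ such that $\sR=\sF_0-\sW'$ satisfies
\begin{equation}\label{eq:s:DR}
\nrm{\Delta(z)\sR(z)}\leq2(1+q)\sigma/\delta\qquad\text{for }\abs{z}>\rho.
\end{equation}
The columns of $\sF-\sR=\sW+\sP+\sW'$ lie in $\mS(r_4)$.
By Lemma~1, there is hence a matrix $\sD$ with range in $E$ such that
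\begin{equation}\label{eq:s:split}
\sF(z)=(z-\sG)^{-1}\sD+\sR(z).
\end{equation}
This equation defines the slippage matrix and completes part (ii).

\subsection{Error Bound}

The function $\sR=\sF\,(\Delta\sR)$ is analytic in $\abs{z}>r_6$.
Lemma~2 and Eq.~\eqref{eq:s:DR} therefore imply $\nrm{\sR(z)}\leq4(1+q)\sigma/\delta^2$ for $\abs{z}=r_7$.
Comparing coefficients in Eq.~\eqref{eq:s:split}, we find
\begin{equation}
\nrm{\sZ_n-\sG^n\sD}=\Bigl\lVert\frac{1}{2\pi\mathrm{i}}\oint_{\abs{z}=r_7}z^n\sR(z)\,dz\Bigr\rVert
\leq\frac{4(1+q)\sigma}{\delta^2}\,r_7^{n+1}.
\end{equation}
Since $r_7<\sigma$, part (i) follows.

\subsection{Uniqueness}

Let $(\sG,\sD)$ be any reduction of rate $\sigma>k$; the area condition is not needed here.
The function $\sF-(z-\sG)^{-1}\sD$ is analytic in $\abs{z}>\sigma$.
Hence, $(z-\sG)^{-1}\Pi\sD$ is the sum of the principal parts of $\sF$ in this region, and its coefficients $\sG^n\Pi\sD$ do not depend on the reduction.
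If $\Pi\sD$ is non-singular, then $\Pi=1$ for every reduction, and the coefficients with $n=0,1$ determine $\sD$ and $\sG$.
The spectral radius of $\sG^{-1}$ is then smaller than $1/\sigma$, so $\sG^{-n}(\sZ_n-\sG^n\sD)\to0$.
This proves Theorem~1. \hfill$\square$

\medskip
We record two consequences.
First, $(z-\sG)\sF$ is analytic in $\abs{z}>\sigma$ for any reduction of rate $\sigma>k$, and so is $\det(z-\sG)/\det\Delta$.
Counting zeros with multiplicity, we obtain a necessary condition:
\begin{equation}\label{eq:s:count}
\text{a reduction of rate $\sigma$ exists only if $\det\Delta$ has at most $N$ zeros in $\abs{z}>\sigma$.}
\end{equation}

Second, consider the regime of Ref.~\cite{MB} and any $\sigma\in(\zeta,\eta)$.
Then $M/(\sigma-k)<v-\sigma$, so $\delta=v-\sigma-\mu$ is positive for $\rho$ sufficiently close to $\sigma$.
Since $\smin(z-\sV)\geq v-\abs{z}$, the set $\Omega$ is empty, and Theorem~1 applies.
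The pair constructed in Ref.~\cite{MB} is a reduction of rate $\sigma$ with $\Pi=1$ and non-singular $\sD$.
By part (iii), it coincides with ours.

\section{Symmetric Dynamics}

Suppose that $\sZ_n$ is the matrix of $n$-step transition probabilities of a stationary, time-reversal invariant process with stationary probabilities $\pi_i>0$.
Then $(\sZ_n)_{ij}\pi_j=(\sZ_n)_{ji}\pi_i$.
After the change of variables $X^i\to X^i/\sqrt{\pi_i}$, all $\sZ_n$ are real and symmetric, and so are the coefficients $\sV$ and $\sK_n$ of $\Delta=\sF^{-1}$.
The following theorem applies to this situation, with Eq.~\eqref{eq:kernel} imposed in the new variables.

\medskip\noindent
\textbf{Theorem 2.}
\emph{Let $\sV$ and all $\sK_n$ be Hermitian, or let them be commuting normal matrices.
Let $\sigma>k+\sqrt M$, and set $q=M/(\sigma-k)^2$.}

\noindent\textbf{(i)}
\emph{The poles $\lambda$ of $\sF$ in $\abs{z}>\sigma$ are simple.
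With $\sA_\lambda$ denoting their residues, there are $\sG,\sD\in\bC^{N\times N}$ such that, for all $n\geq0$,}
\begin{equation}\label{eq:s:sym}
\sG^n\sD=\sum_{\abs{\lambda}>\sigma}\lambda^n\sA_\lambda,\qquad
\nrm{\sZ_n-\sG^n\sD}\leq\frac{\sigma^n}{1-q}.
\end{equation}
\textbf{(ii)}
\emph{In the Hermitian case, these poles are real and $\sA_\lambda\geq0$.
If, in addition, $\sV+\hat\sK(\sigma)-\sigma$ is positive definite, then $\sG$ and $\sD$ are non-singular, they form the only reduction of rate $\sigma$, and $\sG^{-n}\sZ_n\to\sD$.}

\subsection{Effective Generator}

We begin with the Hermitian case, where $\sF(\bar z)=\sF(z)^\dagger$.
For $\abs{z}\geq\sigma$, Eqs.~\eqref{eq:s:dd} and \eqref{eq:s:basic} give
\begin{equation}\label{eq:s:im}
\Delta(z)-\Delta(z)^\dagger=(z-\bar z)\Delta[z,\bar z],\qquad\Delta[z,\bar z]\geq1-q>0.
\end{equation}
Thus, $\nrm{\sF(z)}\leq1/[(1-q)\abs{\operatorname{Im}z}]$, and all poles in $\abs{z}>\sigma$ are real and simple.
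Their residues $\sA_\lambda=\lim_{\varepsilon\downarrow0}\mathrm{i}\varepsilon\sF(\lambda+\mathrm{i}\varepsilon)$ are Hermitian.
They are positive semidefinite, since Eq.~\eqref{eq:s:im} implies $\operatorname{Im}\sF(z)\leq0$ for $\operatorname{Im}z>0$.

Every $x\in\mS(\sigma)$ is therefore a sum of simple poles with residues in the spaces $\ker\Delta(\lambda)$, and $\Phi x$ is the sum of these residues.
To prove that $\Phi$ is injective, it suffices to show that the sum $E$ of these kernels is direct.
For real $\lambda>\lambda'$ of modulus at least $\sigma$, and of either sign, we have
\begin{equation}
\Delta(\lambda)-\Delta(\lambda')=(\lambda-\lambda')\Delta[\lambda,\lambda']>0.
\end{equation}
Each ordered eigenvalue of the compression of $\Delta(\lambda)$ to $E$ is hence strictly increasing on $(-\infty,-\sigma]\cup[\sigma,\infty)$ and vanishes at most once.
Since $\ker\Delta(\lambda)$ lies in the kernel of this compression, it follows that $\sum_\lambda\dim\ker\Delta(\lambda)\leq\dim E$.
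The sum is thus direct.
Lemma~1, applied to the columns of $\sum_\lambda\sA_\lambda/(z-\lambda)$, gives the first relation in Eq.~\eqref{eq:s:sym}.

If $\Delta(\sigma)$ is negative definite, each of the $N$ ordered eigenvalues of $\Delta(\lambda)$ changes sign in $(\sigma,\infty)$, and $E=\bC^N$.
For $X\in\ker\Delta(\lambda)$, letting $z\to\lambda$ in $X=\sF(z)\Delta(z)X$ shows that $X=\sA_\lambda\Delta'(\lambda)X$.
The ranges of the positive semidefinite matrices $\sA_\lambda$ therefore span $\bC^N$, and $\sD=\sum_\lambda\sA_\lambda$ is non-singular.
The uniqueness argument above completes part (ii).

Commuting normal matrices can be diagonalized by one unitary transformation, so in this case we may assume $N=1$.
Since $\Delta[z,w]\neq0$ for $\abs{z},\abs{w}\geq\sigma$, the function $\Delta$ has at most one zero in this region, and this zero is simple.
The first relation in Eq.~\eqref{eq:s:sym} then follows immediately.

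\subsection{Error Bound}

Choose $r>\sigma$ such that $\sF$ has no poles in $\sigma<\abs{z}\leq r$, and expand $\sF(z)=\sum_{n\in\mathbb{Z}}\sR_nz^{-n-1}$ in a neighborhood of the circle $\abs{z}=r$.
The principal parts at the outer poles contribute only non-negative powers of $z$ to this series.
Hence, $\sR_n=\sZ_n-\sG^n\sD$ for $n\geq0$.
By Cauchy's estimate,
\begin{equation}
\Gamma=\sup_{n\in\mathbb{Z}}\nrm{\sR_n}r^{-n}
\end{equation}
is finite.
We insert the series and Eq.~\eqref{eq:s:dd} into the identity
\begin{equation}
\sF(z)\,\Delta[z,w]\,\sF(w)=-\sF[z,w]
=\Bigl(\sum_{m,n\geq0}-\sum_{m,n<0}\Bigr)\sR_{m+n}z^{-m-1}w^{-n-1}.
\end{equation}
Comparing the coefficients of $(zw)^{-n-1}$ yields
\begin{equation}
\sR_n^2+\sum_{i,j=1}^\infty\sR_{n-i}\sK_{i+j-1}\sR_{n-j}=\pm\sR_{2n},
\end{equation}
with the upper sign for $n\geq0$ and the lower sign for $n<0$.
Each $\sR_n$ is Hermitian or a scalar, so $\nrm{\sR_n^2}=\nrm{\sR_n}^2$.
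It follows that $\nrm{\sR_n}^2r^{-2n}\leq\Gamma+q\Gamma^2$ for all $n\in\mathbb{Z}$.
Taking the supremum gives $\Gamma\leq1/(1-q)$.
The limit $r\downarrow\sigma$ completes the proof of Theorem~2. \hfill$\square$

\section{Optimal Rates}

We recall that $\ell=\lceil\log_2(N+1)\rceil$ and that $\bar\sigma$ is the supremum of the optimal rate $\sigma_*$ over a class of models with given $N$, $M$ and $k$.

\medskip\noindent
\textbf{Theorem 3.}
\emph{Every model satisfies}
\begin{equation}\label{eq:s:kahan}
\sigma_*\leq k+\ell\,\nrm{\sV-\sV^\dagger}+\sqrt{8\ell M}.
\end{equation}
\emph{Furthermore, Eq.~\eqref{eq:rateA} holds for the class with Hermitian $\sV$ and $\sK_n$, and Eq.~\eqref{eq:rateB} holds for the class with Hermitian $\sV$.
If $k+10M^{1/(N+1)}\leq1$, Eq.~\eqref{eq:rateC} holds for the class with $\nrm{\sV}\leq1$.}

\subsection{Upper Bounds}

The upper bound in Eq.~\eqref{eq:rateA} follows from Theorem~2, and the one in Eq.~\eqref{eq:rateB} follows from Eq.~\eqref{eq:s:kahan}.
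To prove the latter, set
\begin{equation}
\rho=k+\sqrt{2\ell M},\qquad a=\nrm{\sV-\sV^\dagger}+\frac{2M}{\rho-k},\qquad r=\rho+\ell a,
\end{equation}
so that $r$ is the right-hand side of Eq.~\eqref{eq:s:kahan}.
We equip $\mS(r)$ with the inner product belonging to the norm $\nrm{\cdot}_\rho$ of Eq.~\eqref{eq:s:norm}.
For $x\in\mS(r)$, the function $Jx-(\sV+\hat\sK)x=\Delta x-\Phi x$ contains only negative powers of $z$ and is thus orthogonal to $x$.
Therefore,
\begin{equation}
2\abs{\operatorname{Im}\langle x,Jx\rangle}=2\abs{\operatorname{Im}\langle x,(\sV+\hat\sK)x\rangle}\leq a\nrm{x}_\rho^2.
\end{equation}

Now restrict $J$ to an invariant subspace of dimension at most $N+1$, and choose an orthonormal basis in which it is upper triangular.
Its strictly upper triangular part equals that of $J-J^\dagger$, and $\nrm{J-J^\dagger}\leq a$.
Repeated bisection of the index set splits this part into at most $\ell$ matrices, each consisting of submatrices of $J-J^\dagger$ with disjoint rows and disjoint columns.
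Its norm is hence at most $\ell a$; compare Ref.~\cite{Kahan}.
The diagonal entries of $J$ exceed $r$ in modulus, since an eigenfunction with eigenvalue $\lambda$ has a pole at $\lambda$.
It follows that $\nrm{Jx}_\rho>\rho\nrm{x}_\rho$ for every non-zero $x$ in the subspace.
On the other hand, $\Phi x=0$ would imply $Jx=zx$ and $\nrm{Jx}_\rho=\rho\nrm{x}_\rho$.

Thus, $\Phi$ is injective on every invariant subspace of dimension at most $N+1$.
As $\Phi$ maps into $\bC^N$, no invariant subspace has dimension $N+1$.
An operator on a finite-dimensional complex space has invariant subspaces of all dimensions, so $\dim\mS(r)\leq N$.
Hence, $\Phi$ is injective on $\mS(r)$, and Lemma~1 proves Eq.~\eqref{eq:s:kahan}.

For Eq.~\eqref{eq:rateC}, let $d=2M^{1/(N+1)}$, and let $\lambda_j$ be the eigenvalues of $\sV$.
By Chebyshev's theorem, a monic polynomial of degree $N$ reaches a modulus of at least $2d^N$ on any interval of length $4d$.
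There is thus a $\rho\in[k+d,k+5d]$ with $\prod_j\bigl\lvert\rho-\abs{\lambda_j}\bigr\rvert\geq2d^N$.
For $\abs{z}=\rho\leq1$, we then have
\begin{equation}
\smin(z-\sV)\geq\frac{\abs{\det(z-\sV)}}{2^{N-1}}\geq\frac{2d^N}{2^{N-1}}=\frac{8M}{d}\geq\frac{8M}{\rho-k}.
\end{equation}
With $\delta=\mu$ and any $\sigma>\rho$ sufficiently close to $\rho$, the set $\Omega$ is empty.
Theorem~1 gives $\sigma_*\leq\rho\leq k+10M^{1/(N+1)}$.

\subsection{Lower Bounds}

By Eq.~\eqref{eq:s:count}, we have $\sigma_*\geq k+\tau$ whenever $\det\Delta$ has a zero of order at least $N+1$ at $z=k+\tau$ with $\tau>0$.
We construct such a model in each class.
All three have kernels of the form $\sK_n=k^{n-1}\sK_1$, for which $\hat\sK(z)=\sK_1/(z-k)$.

For Eq.~\eqref{eq:rateA}, take $\sV=k+2\sqrt M$ and $\sK_1=-M$ as multiples of the identity.
Then $\Delta(z)=(z-k-\sqrt M)^2/(z-k)$, and $\det\Delta$ has a zero of order $2N$ at $k+\sqrt M$.

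This example also proves the lower bound in Eq.~\eqref{eq:rateB} for $N\leq5$.
For $N\geq6$, we start from a triangular matrix of the type used in Ref.~\cite{Kahan}.
Let $\sT$ have size $N+1$, with entries $\sT_{ij}=1/(j-i)$ for $j>i$ and zero otherwise.
Then $\nrm{\sT-\sT^\dagger}\leq\pi$, since this Toeplitz matrix has a symbol of modulus $2\abs{\sum_{m\geq1}\sin(m\varphi)/m}\leq\pi$.
The matrix $(\sT+\sT^\dagger)/2$ has non-negative entries, so its norm $\beta$ is its largest eigenvalue.
Testing it with the constant vector gives
\begin{equation}
\beta\geq\sum_{m=2}^{N+1}\frac1m\geq\max\Bigl\{\frac\pi2,\frac{\ln N}{2}\Bigr\}.
\end{equation}
The matrix $\sL=1-\sT/\beta$ has the characteristic polynomial $(y-1)^{N+1}$.
Its symmetric part is singular and has norm at most $2$, and its antisymmetric part has norm at most $\varepsilon=\pi/(2\beta)\leq1$.
In a real orthonormal basis ending with a null vector of the symmetric part, we thus have
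\begin{equation}
\sL=\begin{bmatrix}\sH+\sB&b\\-b^\dagger&0\end{bmatrix},\qquad
\det\Bigl(y-\sH-\sB+\frac{bb^\dagger}{y}\Bigr)=\frac{(y-1)^{N+1}}{y}.
\end{equation}
Here, $\sH$ is symmetric with $\nrm{\sH}\leq2$, $\sB$ is antisymmetric, and $\nrm{\sB},\abs{b}\leq\varepsilon$.
The vector $b$ is non-zero because $\det\sL=1$.

It remains to move $\sB$ from the free generator into the kernel.
Let $\sQ=bb^\dagger/\abs{b}^2$ and $\sC=-\sB(1-\sQ)-\sQ\sB$.
Then $\nrm{\sC}\leq2\varepsilon$, and $\sB+\sC=\sB\sQ-\sQ\sB$ is symmetric.
Furthermore, $\sC b=0$, since $b^\dagger\sB b=0$.
Therefore,
\begin{equation}
\Bigl(1-\frac{\sC}{y}\Bigr)\Bigl(y-\sH-\sB+\frac{bb^\dagger}{y}\Bigr)=y-\sV'-\frac{\sK'}{y},
\end{equation}
where $\sV'=\sH+\sB+\sC$ is symmetric and $\sK'=-bb^\dagger-\sC(\sH+\sB)$ obeys $\nrm{\sK'}\leq\varepsilon^2+2\varepsilon(2+\varepsilon)\leq7\varepsilon\leq11/\beta$.
We now set
\begin{equation}
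\tau=\sqrt{M\beta/11}\geq\tfrac15\sqrt{M\ln N},\qquad\sV=k+\tau\sV',\qquad\sK_1=\tau^2\sK'.
\end{equation}
This model satisfies Eq.~\eqref{eq:kernel}, and $\Delta(k+\tau y)=\tau(y-\sV'-\sK'/y)$.
Its determinant has a zero of order at least $N+1$ at $y=1$, as required.

For Eq.~\eqref{eq:rateC}, let $\gamma=(1-k)/2$, $\tau=\gamma M^{1/(N+1)}\leq\gamma/10$, and $y_j=\tau(1-e^{2\pi\mathrm{i}j/(N+1)})$.
With the standard basis vectors $e_j$, define
\begin{equation}
\sV=k+\sum_{j=1}^Ny_je_je_j^\dagger+\gamma\sum_{j=1}^{N-1}e_je_{j+1}^\dagger,\qquad
\sK_1=(-1)^N\gamma^2M\,e_Ne_1^\dagger.
\end{equation}
Then $\nrm{\sV}\leq k+2\tau+\gamma\leq1$ and $\nrm{\sK_1}\leq M$.
Since $y\prod_j(y-y_j)=(y-\tau)^{N+1}-(-\tau)^{N+1}$, we obtain
\begin{equation}
\det\Delta(k+y)=\prod_{j=1}^N(y-y_j)+\frac{(-\tau)^{N+1}}{y}=\frac{(y-\tau)^{N+1}}{y}.
\end{equation}
This completes the proof of Theorem~3. \hfill$\square$

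\medskip
The second example also shows that the logarithm in Theorem~1 is necessary.
For this model, choose $\rho=k+\tau/3$, $\sigma=k+2\tau/3$ and $\delta=\mu$.
Because $\sV$ is Hermitian, $\Omega$ lies in the strip $\abs{\operatorname{Im}z}<2\mu$, which meets any circle around the origin in a set of length at most $4\pi\mu$.
Hence, $\mA\leq4\pi M\leq900\pi(\sigma-\rho)^2/\ln N$, and yet no reduction of rate $\sigma$ exists.

\section{Application 1: Driven Ring}

The free generator~\eqref{eq:ring} is normal and has the eigenvalues
\begin{equation}
\lambda(\varphi)=\tfrac12(1+\cos\varphi)+\mathrm{i}(2p-\tfrac12)\sin\varphi,\qquad\varphi=2\pi j/N.
\end{equation}
Since $\abs{d\lambda/d\varphi}\leq1/2$, they lie on a curve of length at most $\pi$ through $0$ and $1$, and every circle $\abs{z}=r<1$ passes within a distance $\pi/(2N)$ of one of them.
For $\sigma<1$, the set $\Omega$ can thus be empty only if $M\leq\mu\leq\pi/(2N)$.

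To apply Theorem~1, fix $\sigma\in(k,1)$, and set $d=(\sigma-k)/2$, $\rho=k+d$ and $\delta=\mu=M/d$.
The set $\Omega$ lies within a distance $2\mu$ of the curve.
The $h$-neighborhood of a curve of length $L$ has an area of at most $2hL+\pi h^2$, so $\mA\leq4\pi\mu(1+\mu)$.
Condition~\eqref{eq:area} therefore holds if
\begin{equation}
M\Bigl(1+\frac Md\Bigr)\Bigl[\ln N+4+\ln\ln\Bigl(4+\frac{d^2}{M}\Bigr)\Bigr]\leq\frac{d^3}{2048\pi}.
\end{equation}
For $M=c/\ln2N$, the left-hand side tends to zero as $c\to0$, uniformly in $N$.
A sufficiently small $c$, depending only on $d$, thus works for all $N$ and $p$, and any weaker kernel obeys Eq.~\eqref{eq:kernel} with this value of $M$.
The prefactor in Eq.~\eqref{eq:s:err} then grows only as $(\ln2N)^2$.

\section{Application 2: Collisional Model}

According to Ref.~\cite{MB}, the state $\varrho_n$ of the system qubit obeys
\begin{equation}
\varrho_{n+1}=\mK_0\varrho_n+\sum_{m=1}^n\mK_m\varrho_{n-m}+\mF_{n+1}\varrho_0,\qquad\mK_n=(1/k-1)\mF_{n+1}.
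\end{equation}
For fully mixed ancillas and $u=\sin^2\theta$, the maps $\mF_n$ are diagonal in the normalized Pauli basis,
\begin{equation}
\mF_n=k^n\operatorname{diag}\bigl(1,\cos^2n\theta,\cos^2n\theta,\cos^2n\theta\bigr).
\end{equation}
The homogeneous equation thus has Hermitian coefficients and satisfies Eq.~\eqref{eq:kernel} with $M=k(1-k)$.
For $k<1/2$, we can choose $\sigma$ with $k+\sqrt{k(1-k)}<\sigma<1$ and take $(\sG,\sD)$ from Theorem~2.
The exact solution is $\varrho_n=\sum_{m=0}^n\sZ_{n-m}\mF_m\varrho_0$, and we approximate it by $\chi_n=\sum_{m=0}^n\sG^{n-m}\sD\mF_m\varrho_0$.
Using $\nrm{\mF_m}=k^m$ and Eq.~\eqref{eq:s:sym}, we find, in the Hilbert-Schmidt norm and for every $u$,
\begin{equation}
\abs{\varrho_n-\chi_n}\leq\frac{\sigma(\sigma-k)}{(\sigma-k)^2-k(1-k)}\,\abs{\varrho_0}\,\sigma^n.
\end{equation}
By part (ii) of Theorem~2, the pair $(\sG,\sD)$ is unique and non-singular if
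\begin{equation}
(1-k)\sum_{n=0}^\infty(k/\sigma)^n\cos^2[(n+1)\theta]>\sigma.
\end{equation}
At $\theta=0$, the left-hand side equals $\sigma(1-k)/(\sigma-k)$, which exceeds $\sigma$.
By continuity, the condition holds for every $k<1/2$ once $u$ is sufficiently small.

\end{document}
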